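\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=0.75cm}
\newcommand{\defit}[1]{\textsf{#1}}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\bF}{\mathbb F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\pr}{pr}

\title[The cube problem for Peano continua]{Products of locally connected continua and Tarski's cube problem}
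\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Tarski's cube problem asks, for a class of objects with a product, whether $X \cong X^3$ implies $X \cong X^2$.
  We answer it negatively for Peano continua, that is, for compact, connected, locally connected metrizable spaces.
  More generally, every countable commutative semigroup embeds into the monoid of homeomorphism classes of Peano continua under the Cartesian product.
  The continua can be chosen to be compact groups, no two of which are homotopy equivalent.

  For every $n$ and every $d \ge 2$ we also construct an $n$-connected, locally $n$-connected continuum $X$ such that $X^a \cong X^b$ if and only if $a \equiv b \pmod{d-1}$.
  Thus no finite degree of local connectivity restores a positive answer.
  For compact absolute neighborhood retracts the answer is positive.
\end{abstract}

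\maketitle

\section{Introduction}

Let $\mathcal T$ be a class of nonempty compact metrizable spaces that is closed under finite products.
The Cartesian product turns the homeomorphism types in $\mathcal T$ into a commutative monoid, and several old questions about products ask which laws this monoid obeys.
Ulam asked whether $X^2 \cong Y^2$ implies $X \cong Y$, and Fox found a counterexample among compact manifolds with boundary \cite{Fox47}.
The Schr\"oder--Bernstein problem asks whether two spaces that are factors of each other are homeomorphic.
Its best-known special case is the \emph{cube problem}: does $X \cong X^3$ imply $X \cong X^2$?
Dimension keeps manifolds from providing counterexamples to the last two questions.

The cube problem goes back to Tarski's question for countable Boolean algebras.
Ketonen answered that question by embedding every countable commutative semigroup into the monoid of countable Boolean algebras \cite{Ket78}.
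Counterexamples were found by Corner for countable torsion-free abelian groups \cite{Cor64} and by Gowers for Banach spaces \cite{Gow96}.
For linear orders, Ervin showed that the answer is positive \cite{Erv17}; his paper also surveys the history of the problem.

In topology, the representation of semigroups by products was developed by Trnkov\'a \cite{Trn73,Trn75}.
She showed that every congruence on the positive integers occurs as the relation $X^a \cong X^b$ for some space $X$.
Her spaces are assembled from disjoint unions.
Orsatti and Rodin\`o obtained compact \emph{connected} counterexamples to the cube problem, using Pontryagin duals of groups of Corner's type \cite{OR86}.
These are the earlier examples closest to ours.
They are not locally connected, and this cannot be repaired among abelian groups: a compact, connected, locally connected metrizable abelian group is a product of circles.
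We know of no earlier counterexample that is a \emph{Peano continuum}, that is, a compact, connected, locally connected metrizable space.

Our main result, Theorem~\ref{t:main}, is the analogue of Ketonen's theorem for Peano continua.
For every countable commutative semigroup $S$ there are Peano continua $X_s$, for $s \in S$, such that
\[
  X_s \times X_t \cong X_{s+t} \qquad\text{for all } s, t \in S,
\]
and such that $X_s$ and $X_t$ are homotopy equivalent only if $s=t$.
Each $X_s$ is the underlying space of a compact group.
In particular, the cube problem and the Schr\"oder--Bernstein problem have negative answers even for homogeneous Peano continua (Corollary~\ref{c:cube}).

The compact abelian group that carries the algebraic information enters our construction as a central subgroup of a product of special unitary groups, and we pass to the quotient.
Local connectedness is then automatic.
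Section~\ref{sec:quotients} attaches such a quotient $X(M)$ to every countable abelian $p$-group $M$ of bounded exponent with a finite chain of subgroups, and shows that $X(M \oplus M') \cong X(M) \times X(M')$.
The homeomorphism is not a group homomorphism.
It comes from the classical shear behind $\SO(4) \cong \SO(3) \times S^3$, used as in the proof of Schanuel's lemma.
For the topology of central quotients of Lie groups see Baum and Browder \cite{BB65}.

In Section~\ref{sec:bundles} we recover $M$ from $X(M)$.
The group $M$ is the group of line bundles.
If the unitary groups grow quickly enough, then the chain of subgroups records which direct multiples of a line bundle are trivial (Theorem~\ref{t:classification}).
Section~\ref{sec:monoids} combines this classification with the realization theorem of Bergman and Dicks for projective modules.
To pass from modules to chains of subgroups we use the standard coding of linear maps by subspaces \cite{Bre67}.
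That subgroups of bounded $p$-groups can encode wild problems is known from work of Ringel and Schmidmeier \cite{RS06}; with a chain at our disposal a short direct argument suffices.

The spaces $X(M)$ depend on nontrivial finite coverings, which raises the question whether stronger connectivity assumptions change the answer.
In Section~\ref{sec:higher} a different construction gives, for every $n$, counterexamples that are $n$-connected and locally $n$-connected (Theorem~\ref{t:higher}).
On the other hand, Toru\'nczyk's characterization of the Hilbert cube implies that no compact absolute neighborhood retract is a counterexample (Proposition~\ref{p:anr}).
We do not decide the intermediate case of locally contractible continua, nor whether simply connected Peano continua represent all countable commutative semigroups.

\smallskip\noindent\textbf{Notations and conventions.}
Maps between spaces are continuous, and for spaces $\cong$ means homeomorphic.
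Finite sets count as countable.
We write $\bN$ for the positive integers, $\bN_0$ for $\bN \cup \{0\}$, and $\bT$ for the circle group.
Vector bundles are complex, and $\check H^*$ is integral \v{C}ech cohomology.
We use that $\check H^*$ takes inverse limits of compact Hausdorff spaces to direct limits.

\section{Filtered groups and central quotients} \label{sec:quotients}

In this section we construct the spaces and prove that the construction takes direct sums to products.
Fix a prime $p$, a power $q>1$ of $p$, an integer $r \ge 0$, and positive multiples $n_0, \dots, n_r$ of $q$.
A growth condition on the $n_j$ will be imposed in Section~\ref{sec:bundles}.

\begin{defi}
  A \defit{filtered group} is a countable abelian group $M$ with $qM=0$, together with subgroups $M_0 \subseteq M_1 \subseteq \dots \subseteq M_r = M$.
  An isomorphism $M \to M'$ of filtered groups is a group isomorphism mapping each $M_j$ onto $M'_j$.
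  The direct sum is filtered by the subgroups $M_j \oplus M'_j$.
\end{defi}

For a filtered group $M$, let $C(M) \coloneqq \Hom(M,\bT)$ be its compact dual group, and let
\[
  G(M) \coloneqq \prod_{j=0}^r \ \prod_{\chi \in M_j} \ \prod_{\nu \in \bN} \SU(n_j).
\]
We write elements of $G(M)$ as $g=(g_{j,\chi,\nu})$.
For $c \in C(M)$ let $\iota(c) \in G(M)$ have the scalar matrix $c(\chi)$ in position $(j,\chi,\nu)$.
This matrix has determinant $1$, because $c(\chi)^q=1$ and $q$ divides $n_j$.
The homomorphism $\iota$ is continuous, and it is injective because $M_r=M$.
Its image is a closed central subgroup.

\begin{defi}
  The \defit{central quotient} of $M$ is the compact group
  \[
    X(M) \coloneqq G(M)/\iota\big(C(M)\big).
  \]
\end{defi}

Let $Z \coloneqq X(0) = \prod_{j=0}^r \SU(n_j)^{\bN}$.
Clearly $Z \times Z \cong Z$.

\begin{lemma} \label{l:basic}
  Let $M$ be a filtered group.
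  \begin{enumerate}
  \item $X(M)$ is a Peano continuum.
  \item $G(M) \cong Z$ and $X(M) \times Z \cong X(M)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The space $G(M)$ is a countable product of Peano continua, hence a Peano continuum.
  So is its Hausdorff quotient $X(M)$.

  (2) Each set $M_j \times \bN$ is countably infinite, so $G(M) \cong Z$.
  The coordinates with $\chi=0$ form a copy of $Z$ on which $C(M)$ acts trivially.
  Thus $Z$ is a factor of $X(M)$, and the claim follows from $Z \times Z \cong Z$.
\end{proof}

The group $G(M \oplus M')$ has a coordinate for every pair $(\chi,\chi')$, while $G(M) \times G(M')$ has no mixed coordinates.
The next lemma removes this discrepancy.

\begin{lemma} \label{l:shear}
  Let $\iota \colon C \to G$ be a continuous homomorphism of compact groups, and let $C$ act on a compact space $E$.
  Suppose that there is a map $u \colon E \to G$ with $u(ce)=\iota(c)u(e)$ for all $c \in C$ and $e \in E$.
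  Then, for the action $c(e,g)=(ce,\iota(c)g)$,
  \[
    (E \times G)/C \cong (E/C) \times G.
  \]
\end{lemma}

\begin{proof}
  The map $(e,g) \mapsto (e,u(e)^{-1}g)$ is a homeomorphism of $E \times G$.
  Since $u(ce)^{-1}\iota(c)g = u(e)^{-1}g$, it carries the given action to the action on the first factor alone.
\end{proof}

\begin{example}
  Take $E=G=\SU(2)$, $C=\{\pm 1\}$, and $u$ the identity.
  Then the lemma gives $\SO(4) \cong \SO(3) \times S^3$.
\end{example}

\begin{prop} \label{p:additive}
  For filtered groups $M$ and $M'$ we have $X(M \oplus M') \cong X(M) \times X(M')$.
\end{prop}

\begin{proof}
  The group $C \coloneqq C(M \oplus M') = C(M) \times C(M')$ acts by central translations on
  \[
    G_1 \coloneqq G(M \oplus M') \qquad\text{and on}\qquad G_2 \coloneqq G(M) \times G(M').
  \]
  The quotients are $X(M \oplus M')$ and $X(M) \times X(M')$.

  Projection to the coordinates $(j,(\chi,0),\nu)$ and $(j,(0,\chi'),\nu)$ is an equivariant map $G_1 \to G_2$.
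  In the other direction, define $u \colon G_2 \to G_1$ by
  \[
    u(g,g')_{j,(\chi,\chi'),\nu} \coloneqq g_{j,\chi,\nu}\, g'_{j,\chi',\nu}.
  \]
  Applying $(c,c') \in C$ multiplies the right side by the scalar $c(\chi)c'(\chi')$.
  Hence $u$ is equivariant as well.
  Lemma~\ref{l:shear} therefore applies to $G_1 \times G_2$ in two ways, and gives
  \[
    X(M \oplus M') \times G_2 \cong (G_1 \times G_2)/C \cong X(M) \times X(M') \times G_1.
  \]
  By Lemma~\ref{l:basic}, both $G_1$ and $G_2$ are homeomorphic to $Z$ and are absorbed by the other factors.
\end{proof}

\section{Line bundles and the classification of central quotients} \label{sec:bundles}

We now show that, for a suitable choice of $n_0,\dots,n_r$, the homotopy type of $X(M)$ determines $M$ with its filtration.
For a compact Hausdorff space $X$, let $\Pic(X)$ be the group of isomorphism classes of line bundles.
The first Chern class identifies it with $\check H^2(X)$.

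\begin{defi}
  For $n \in \bN$, let
  \[
    \Pic_n(X) \coloneqq \{\, L \in \Pic(X) : L^{\oplus n} \text{ is a trivial vector bundle} \,\}.
  \]
\end{defi}

Homotopic maps have isomorphic pullbacks of vector bundles.
A homotopy equivalence therefore induces an isomorphism of the groups $\Pic$ that matches the subsets $\Pic_n$ for all $n$.

For $\chi \in M$, let $L_\chi$ be the line bundle $(G(M) \times \bC)/C(M)$ over $X(M)$, where $c(g,z)=(\iota(c)g,c(\chi)z)$.

\begin{lemma} \label{l:pic}
  Let $M$ be a filtered group.
  \begin{enumerate}
  \item The map $\chi \mapsto L_\chi$ is a group isomorphism $M \to \Pic(X(M))$.
  \item $L_\chi \in \Pic_n(X(M))$ if and only if there is a map $u \colon G(M) \to \U(n)$ with
    \[
      u(\iota(c)g)=c(\chi)u(g) \qquad\text{for all } c \in C(M),\ g \in G(M).
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) For a finite set $F$ of coordinates, let $G_F$ be the corresponding finite subproduct of $G(M)$, and let $C_F$ be the image of $C(M)$ in $G_F$.
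  The character group of $C_F$ is the finite subgroup $M_F \subseteq M$ generated by the elements $\chi$ that occur in $F$.
  The compact group $X(M)$ is the inverse limit of the Lie groups $G_F/C_F$.

  As $G_F$ is $2$-connected, the classifying map $G_F/C_F \to BC_F$ induces an isomorphism on $H^2$.
  Thus $H^2(G_F/C_F) \cong \Hom(C_F,\bT) = M_F$, where a character corresponds to the Chern class of its associated line bundle.
  For $\chi \in M_F$ this bundle pulls back to $L_\chi$.
  Taking the direct limit over $F$ proves the claim.

  (2) Sections of $L_\chi^{\oplus n}$ are the maps $s \colon G(M) \to \bC^n$ with $s(\iota(c)g)=c(\chi)s(g)$.
  The bundle is trivial if and only if it has $n$ sections that are orthonormal at every point.
  These are the columns of $u$.
\end{proof}

To rule out such maps $u$ we test them on spheres.
Let $\zeta \coloneqq e^{2\pi i/q}$, and view $S^{2k-1}$ as the unit sphere of $\bC^k$.
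A map $u \colon S^{2k-1} \to \U(n)$ has \defit{weight} $a \in \bZ$ if $u(\zeta x)=\zeta^a u(x)$ for all $x$.

\begin{lemma} \label{l:lens} \mbox{}
  \begin{enumerate}
  \item For every $n \in \bN$ there is $k(n) \in \bN$ such that no map $S^{2k(n)-1} \to \U(n)$ has a weight $a$ with $q \nmid a$.
  \item If $k, n \in \bN$ and $q^k$ divides $n$, then there is a map $S^{2k-1} \to \SU(n)$ of weight $1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $Y \coloneqq S^{2k-1}/\langle \zeta \rangle$, and let $T$ be the line bundle $(S^{2k-1} \times \bC)/\langle\zeta\rangle$ over $Y$, formed with scalar multiplication on both factors.
  As in Lemma~\ref{l:pic}, a map to $\U(n)$ of weight $a$ exists if and only if $(T^{\otimes a})^{\oplus n}$ is trivial.
  We use the complex $K$-theory of lens spaces \cite[Section 2.7]{Ati67}: with $R \coloneqq \bZ[t]/(t^q-1)$, the assignment $t \mapsto [T]$ induces an isomorphism
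  \[
    R/(t-1)^kR \cong K^0(Y).
  \]

  (1) Since $q$ is a power of $p$, we have $(t-1)^q \in pR$.
  As $R$ is a free abelian group, it follows that $\bigcap_k (t-1)^kR=0$.
  The elements $n(t^a-1)$ with $0<a<q$ are nonzero in $R$, so for large $k$ none of them lies in $(t-1)^kR$.
  For such $k$ the bundles $(T^{\otimes a})^{\oplus n}$ are not even stably trivial.

  (2) Expanding $0=(1+(t-1))^q-1$ shows $q(t-1) \in (t-1)^2R$.
  Hence $n(t-1) \in (t-1)^kR$, so $T^{\oplus n}$ is stably trivial.
  A stably trivial bundle of rank $n$ over a complex of dimension at most $2n$ is trivial.
  Since $\dim Y = 2k-1 \le 2n$, we obtain a map $u \colon S^{2k-1} \to \U(n)$ of weight $1$.
  The function $\det u$ is invariant under $\zeta$, because $q$ divides $n$.
  So $u \cdot \operatorname{diag}((\det u)^{-1},1,\dots,1)$ has weight $1$ and takes values in $\SU(n)$.
\end{proof}

\begin{defi}
  The sequence $n_0,\dots,n_r$ is \defit{sparse} if $q^{k(n_j)}$ divides $n_i$ whenever $j<i$.
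\end{defi}

Sparse sequences exist, since the terms can be chosen one after another.

\begin{prop} \label{p:filtration}
  Suppose that $n_0,\dots,n_r$ is sparse.
  Then, for every filtered group $M$ and every $0 \le j \le r$,
  \[
    \Pic_{n_j}(X(M)) = \{\, L_\chi : \chi \in M_j \,\}.
  \]
\end{prop}

\begin{proof}
  If $\chi \in M_j$, then the coordinate $g \mapsto g_{j,\chi,1}$ is a map as in Lemma~\ref{l:pic}(2).
  Hence $L_\chi \in \Pic_{n_j}(X(M))$.

  Let $\chi \in M \setminus M_j$.
  Choose $c \in C(M)$ that is trivial on $M_j$ and satisfies $c(\chi) \ne 1$.
  For each $\psi \in M$ choose $a(\psi) \in \bZ$ with $c(\psi)=\zeta^{a(\psi)}$.
  Then $q \nmid a(\chi)$.
  Set $k \coloneqq k(n_j)$.
  By sparseness and Lemma~\ref{l:lens}(2), there is a map $u_i \colon S^{2k-1} \to \SU(n_i)$ of weight $1$ for every $i>j$.
  Define $h \colon S^{2k-1} \to G(M)$ by
  \[
    h(x)_{i,\psi,\nu} \coloneqq
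    \begin{cases}
      1 & \text{if } i \le j,\\
      u_i(x)^{a(\psi)} & \text{if } i>j.
    \end{cases}
  \]
  In the first case $\psi \in M_j$, so that $c(\psi)=1$.
  Therefore $h(\zeta x)=\iota(c)h(x)$ holds in every coordinate.

  If $L_\chi$ belonged to $\Pic_{n_j}(X(M))$, we could compose $h$ with the map provided by Lemma~\ref{l:pic}(2).
  The result would be a map $S^{2k-1} \to \U(n_j)$ of weight $a(\chi)$, contrary to Lemma~\ref{l:lens}(1).
  As every line bundle is of the form $L_\chi$, this completes the proof.
\end{proof}

\begin{theorem} \label{t:classification}
  Suppose that $n_0,\dots,n_r$ is sparse.
  For filtered groups $M$ and $M'$, the following are equivalent.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item $M$ and $M'$ are isomorphic.
  \item $X(M)$ and $X(M')$ are homeomorphic.
  \item $X(M)$ and $X(M')$ are homotopy equivalent.
  \end{enumerate}
\end{theorem}

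\begin{proof}
  (a)$\,\Rightarrow\,$(b)$\,\Rightarrow\,$(c) is clear.

  (c)$\,\Rightarrow\,$(a)
  By Lemma~\ref{l:pic}(1), a homotopy equivalence induces a group isomorphism $M \to M'$.
  It maps $M_j$ onto $M'_j$ by Proposition~\ref{p:filtration}.
\end{proof}

\section{Monoids of Peano continua} \label{sec:monoids}

By Proposition~\ref{p:additive} and Theorem~\ref{t:classification}, the monoid of filtered groups embeds into the monoid of Peano continua.
It remains to find arbitrary semigroups among filtered groups.
We do this by way of subspaces.

An \defit{$r$-system} over a field is a vector space $V$ with subspaces $V_1,\dots,V_r$, between which no inclusions are required.
Isomorphisms and direct sums are defined in the obvious way.
To a vector space $E$ with endomorphisms $a_1,\dots,a_m$ we attach the $(m+3)$-system $\Sigma(E)$.
Its space is $E \oplus E$, and its subspaces are $E \oplus 0$, $0 \oplus E$, and the graphs of $\mathrm{id}_E, a_1,\dots,a_m$.
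This construction respects direct sums.

\begin{lemma} \label{l:graphs}
  $\Sigma(E)$ and $\Sigma(E')$ are isomorphic if and only if there is a linear isomorphism $f \colon E \to E'$ with $fa_i=a_i'f$ for all $i$.
\end{lemma}

\begin{proof}
  A linear isomorphism respects the first two subspaces if and only if it has the form $f \oplus f'$.
  It then respects the diagonal if and only if $f=f'$, and the remaining graphs if and only if $fa_i=a_i'f$.
\end{proof}

\begin{lemma} \label{l:chains}
  Let $q=p^{r+1}$.
  One can attach a filtered group $M(V)$ to every countable $r$-system $V$ over $\bF_p$, in such a way that
  \begin{enumerate}
  \item $M(V \oplus V') \cong M(V) \oplus M(V')$, and
  \item $M(V) \cong M(V')$ if and only if $V \cong V'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $1 \le j \le r$ choose a free $\bZ/p^{j+1}\bZ$-module $F_j$ and an isomorphism $V_j \to p^jF_j$.
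  Let $M(V)$ be the quotient of $V \oplus F_1 \oplus \dots \oplus F_r$ that identifies each $V_j$ with $p^jF_j$.
  It is the pushout of the injection $\bigoplus_j V_j \to \bigoplus_j F_j$ along the sum map $\bigoplus_j V_j \to V$, so $V$ embeds into it.
  Let $M(V)_j$ be the image of $V \oplus F_1 \oplus \dots \oplus F_j$.

  Multiplication by $p^j$ identifies $F_j/pF_j$ with $p^jF_j$.
  Every isomorphism modulo $p$ between free $\bZ/p^{j+1}\bZ$-modules lifts to an isomorphism.
  So the isomorphism class of $M(V)$ depends only on that of $V$, and (1) follows by making the choices summand by summand.

  For $j \ge 1$, multiplication by $p^j$ kills $V$ and $F_1,\dots,F_{j-1}$.
  Hence
  \[
    M(V)_0=V \qquad\text{and}\qquad p^jM(V)_j=V_j \quad\text{for } 1 \le j \le r.
  \]
  Thus $M(V)$ determines the system $V$.
\end{proof}

We use the theorem of Bergman \cite{Ber74} and Bergman and Dicks \cite{BD78} in the following form.
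Let $H$ be a commutative monoid in which $x+y=0$ implies $x=y=0$, and which has a nonzero element $e$ such that every element is a summand of a multiple of $e$.
Then, over any field, there is an algebra whose monoid of isomorphism classes of finitely generated projective right modules is isomorphic to $H$.

\begin{theorem} \label{t:main}
  Let $S$ be a countable commutative semigroup.
  There are compact, connected, locally connected metrizable groups $X_s$, for $s \in S$, such that for all $s,t \in S$
  \begin{enumerate}
  \item $X_s \times X_t$ is homeomorphic to $X_{s+t}$, and
  \item $X_s$ is homotopy equivalent to $X_t$ only if $s=t$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Adjoin to $S$ a new neutral element $0$ and a new absorbing element $e$.
  The resulting monoid satisfies the hypotheses above.
  So there are an $\bF_p$-algebra $R$ and pairwise non-isomorphic finitely generated projective right $R$-modules $P_s$ with $P_s \oplus P_t \cong P_{s+t}$.

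  We may assume that $R$ is countable.
  Indeed, the modules $P_s$, these isomorphisms, and their inverses are given by countably many matrices, and we can replace $R$ by the subalgebra generated by the entries.
  The modules over this subalgebra are still pairwise non-isomorphic, as they induce the original ones.

  Enumerate $R$ as $(\rho_i)_{i \in \bN_0}$.
  For a right $R$-module $P$, equip the direct sum $E(P) \coloneqq P^{(\bN_0)}$ with the three endomorphisms
  \begin{align*}
    a_1(x_0,x_1,\dots) &\coloneqq (x_1,x_2,\dots),\\
    a_2(x_0,x_1,\dots) &\coloneqq (0,x_0,x_1,\dots),\\
    a_3(x_0,x_1,\dots) &\coloneqq (x_0\rho_0,x_1\rho_1,\dots).
  \end{align*}
  Let $f \colon E(P) \to E(P')$ be a linear isomorphism that intertwines them.
  Restricting $f$ to the kernel of $a_1$ gives a linear isomorphism $f_0 \colon P \to P'$.
  Because $f$ intertwines $a_2$, it acts as $f_0$ in every coordinate.
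  Because it intertwines $a_3$, the map $f_0$ is $R$-linear.

  By Lemma~\ref{l:graphs}, the countable $6$-systems $V^s \coloneqq \Sigma(E(P_s))$ are therefore pairwise non-isomorphic.
  They satisfy $V^s \oplus V^t \cong V^{s+t}$.
  Take $r=6$, $q=p^7$, and a sparse sequence $n_0,\dots,n_6$, and set
  \[
    X_s \coloneqq X\big(M(V^s)\big).
  \]
  These compact groups are Peano continua by Lemma~\ref{l:basic}.
  In view of Lemma~\ref{l:chains}, statement (1) follows from Proposition~\ref{p:additive}, and (2) follows from Theorem~\ref{t:classification}.
\end{proof}

\begin{cor} \label{c:cube} \mbox{}
  \begin{enumerate}
  \item For every congruence $\sim$ on $(\bN,+)$ there is a homogeneous Peano continuum $X$ such that $X^a \cong X^b$ if and only if $a \sim b$.
  \item There is a homogeneous Peano continuum $X$ with $X \cong X^3$ and $X \not\cong X^2$.
  \item There are homogeneous Peano continua $X$ and $Y$ that are factors of each other and satisfy $X^2 \cong Y^2$, but are not homotopy equivalent.
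  \end{enumerate}
\end{cor}

\begin{proof}
  For (1), apply Theorem~\ref{t:main} to $\bN/\!\sim$, and let $X$ correspond to the class of $1$.
  Congruence modulo $2$ gives (2), and with $Y=X^2$ it gives (3).
\end{proof}

\section{The cube problem under stronger local conditions} \label{sec:higher}

A compact metric space is \defit{locally $n$-connected} if for every $\varepsilon>0$ there is $\delta>0$ such that, for $0 \le m \le n$, every map from $S^m$ whose image has diameter less than $\delta$ extends to a map from the $(m+1)$-ball whose image has diameter less than $\varepsilon$.
Peano continua are the connected spaces of this kind for $n=0$.
We first construct counterexamples for every $n$, and then turn to absolute neighborhood retracts.

\subsection{Locally \texorpdfstring{$n$}{n}-connected continua}

Fix $d \ge 2$.
The invariant will be a torsion-free group of the kind constructed by Corner.
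We need it in a self-similar form: a homomorphism $\beta \colon L \to L^d$, applied to each summand, defines a direct system
\begin{equation} \label{eq:system}
  L \longrightarrow L^d \longrightarrow L^{d^2} \longrightarrow \cdots.
\end{equation}

\begin{lemma} \label{l:lattice}
  There are a free abelian group $L$ of countably infinite rank and a homomorphism $\beta \colon L \to L^d$ with the following property.
  If $\Lambda$ is the direct limit of \eqref{eq:system} and $a,b \in \bN$, then $\Lambda[\frac12]^a \cong \Lambda[\frac12]^b$ implies $a \equiv b \pmod{d-1}$.
\end{lemma}

\begin{proof}
  Let $A$ be the Leavitt ring, with generators $x_1,\dots,x_d,y_1,\dots,y_d$ and relations $y_ix_j=\delta_{ij}$ and $\sum_i x_iy_i=1$.
  It is a free abelian group in which the words in the $y_i$ are linearly independent \cite[Corollary 2.8 and Remark 2.9]{AG12}.
  Let $A_\bQ \coloneqq \bQ \otimes A$.
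  The free right $A_\bQ$-modules of ranks $a$ and $b$ are isomorphic only if $a \equiv b \pmod{d-1}$; see \cite{Lea62,Ber74}.

  Let $\Gamma_1,\dots,\Gamma_{2d+3} \subseteq A^2$ be the two coordinate axes and the graphs of right multiplication by $1$, by the $x_i$, and by the $y_i$.
  Each $\Gamma_i$ is a left submodule with $A^2/\Gamma_i \cong A$.
  Choose distinct odd primes $p_1,\dots,p_{2d+3}$, and set
  \[
    \Lambda \coloneqq \sum_i \bZ[\tfrac{1}{p_i}]\,\Gamma_i \subseteq A_\bQ^2.
  \]
  The image of $\Lambda[\frac12]$ in $A_\bQ^2/\bQ\Gamma_i \cong A_\bQ$ lies in the free $\bZ_{(p_i)}$-module $\bZ_{(p_i)} \otimes A$.
  Hence the elements of infinite $p_i$-height in $\Lambda[\frac12]$ lie in $\bQ\Gamma_i$.
  They include $\Gamma_i$, so they span $\bQ\Gamma_i$.
  An isomorphism $\Lambda[\frac12]^a \to \Lambda[\frac12]^b$ therefore extends to a $\bQ$-linear isomorphism that maps $(\bQ\Gamma_i)^a$ onto $(\bQ\Gamma_i)^b$ for all $i$.
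  By Lemma~\ref{l:graphs}, the right modules $A_\bQ^a$ and $A_\bQ^b$ are isomorphic, and so $a \equiv b \pmod{d-1}$.

  It remains to write $\Lambda$ as a limit \eqref{eq:system}.
  Since $\Lambda$ is a left $A$-module, the map $\lambda \mapsto (y_1\lambda,\dots,y_d\lambda)$ is a group isomorphism $\Lambda \to \Lambda^d$.
  Let $P \coloneqq \prod_i p_i$, let $w$ run through the words in the $y_i$, and put
  \[
    L \coloneqq \Lambda \cap \Big( \bigoplus_w \bZ\, P^{-|w|} w \Big)^{2}.
  \]
  This is a free abelian group of countably infinite rank, and $y_iL \subseteq L$.
  So the isomorphism restricts to a homomorphism $\beta \colon L \to L^d$.
  The $k$-th term of \eqref{eq:system} is then identified with
  \[
    \{\, \lambda \in \Lambda : w\lambda \in L \text{ for all words $w$ of length $k$} \,\},
  \]
  and the maps become inclusions.
  Let $\lambda \in \Lambda$, and choose $l$ with $P^l\lambda \in A^2$.
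  The ring $A$ is spanned by products of a word in the $x_i$ and a word in the $y_i$, in this order.
  So, for all sufficiently long $w$, both entries of $P^l w\lambda$ are integer combinations of words in the $y_i$ of length at least $l$.
  Then $w\lambda \in L$.
  Thus the subgroups above exhaust $\Lambda$.
\end{proof}

Fix $n \ge 0$ and an odd integer $N>n+1$.
Let $D$ be the closed unit ball of $\bR^{N+1}$.
Using the exponential map of the round sphere, define
\[
  e \colon S^N \times D \to S^N, \qquad e(s,v) \coloneqq \exp_s\!\big(\pi(v-\langle v,s\rangle s)\big).
\]
Then $e(s,0)=s$, and $e(s,\cdot)$ is surjective.
The variable $v$ does not affect cohomology, but it gives the following lifting property.

\begin{lemma} \label{l:lift}
  Let $B$ be a closed ball with $1 \le \dim B \le n+1$.
  Let $s,t \colon B \to S^N$ and $v \colon \partial B \to D$ be maps with $e(s,v)=t$ on $\partial B$.
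  Then $v$ has extensions to $B$ for which $e(s,v)$ is arbitrarily uniformly close to $t$.
\end{lemma}

\begin{proof}
  Define $\Phi \colon S^N \times D \to S^N \times S^N$ by $\Phi(s,v)=(s,e(s,v))$.
  By uniform continuity of $e$, it suffices to extend $(s,v)|_{\partial B}$ to a map $(s',v) \colon B \to S^N \times D$ with $\Phi(s',v)$ close to $(s,t)$.

  Let $W \subseteq S^N \times S^N$ be the set of pairs that are not antipodal.
  Write $v^\perp \coloneqq v-\langle v,s\rangle s$.
  Then $\Phi^{-1}(W)$ is defined by $|v^\perp|<1$, and on this set $v^\perp$ is a continuous function of $\Phi(s,v)$.
  Hence $\Phi$ and the function $\langle v,s\rangle/\sqrt{1-|v^\perp|^2}$ identify $\Phi^{-1}(W)$ with $W \times [-1,1]$.

  On a thin collar of $\partial B$, keep $s'$ constant along the collar lines, and multiply $v$ by a factor that decreases from $1$ to a number slightly below $1$.
  Let $B'$ be the remaining inner ball.
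  On $\partial B'$ the map $\Phi(s',v)$ takes values in $W$ and is close to $(s,t)$.
  So it extends to a map $B' \to S^N \times S^N$ close to $(s,t)$.
  The complement of $W$ is a closed submanifold of codimension $N>\dim B'$.
  By general position, relative to $\partial B'$, we may assume that the extension takes values in $W$.
  Tietze's theorem extends the coordinate in $[-1,1]$, and this gives $(s',v)$ on $B'$.
\end{proof}

\begin{theorem} \label{t:higher}
  For all $n \ge 0$ and $d \ge 2$ there is an $n$-connected, locally $n$-connected compact metrizable space $X$ such that, for $a,b \in \bN$, the following are equivalent.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item $a \equiv b \pmod{d-1}$.
  \item $X^a$ and $X^b$ are homeomorphic.
  \item $X^a$ and $X^b$ are homotopy equivalent.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Take $L$, $\beta$, and $\Lambda$ from Lemma~\ref{l:lattice}.
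  Let $I$ be a basis of $L$ and $Y \coloneqq (S^N)^I$, so that $\check H^N(Y)=L$ and $\check H^N(Y^d)=L^d$.
  Since $N$ is odd, the map $(x,y) \mapsto 2\langle x,y\rangle x-y$ from $S^N \times S^N$ to $S^N$ has degree $2$ in $x$ and degree $\pm 1$ in $y$.
  Iterating it, and composing with self-maps of $S^N$, we obtain maps from any finite power of $S^N$ to $S^N$ with prescribed even degrees in the variables.
  Hence there is a map $f \colon Y^d \to Y$ that induces $2\beta$ on $\check H^N$.
  Define
  \[
    g \colon Y^d \times D^I \to Y, \qquad g(y,v)_i \coloneqq e\big(f(y)_i,v_i\big).
  \]
  It is surjective, and homotopic to $(y,v) \mapsto f(y)$.

  Let $\tau$ run through the finite words in $1,\dots,d$.
  Let $X$ be the space of all families $(y_\tau,v_\tau)_\tau$ in $Y \times D^I$ that satisfy
  \[
    y_\tau=g(y_{\tau 1},\dots,y_{\tau d},v_\tau) \qquad\text{for all } \tau.
  \]
  It is the inverse limit of the compact metrizable spaces
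  \[
    X_k \coloneqq \prod_{|\tau|=k} Y \times \prod_{|\tau|<k} D^I,
  \]
  with surjective bonding maps $X_{k+1} \to X_k$ given by $g$.
  Let $\pr_k \colon X \to X_k$ be the projections.

  (a)$\,\Rightarrow\,$(b)
  The coordinate $y_\emptyset$ is determined by the others.
  Omitting it gives $X \cong X^d \times D^I$.
  As $D^I \cong D^I \times D^I$, it follows that $X \cong X \times D^I$, and hence that $X \cong X^d$.

  (b)$\,\Rightarrow\,$(c) is clear.

  (c)$\,\Rightarrow\,$(a)
  The groups $\check H^N(X_k)$ form the system \eqref{eq:system} with $2\beta$ in place of $\beta$, whose limit is $\Lambda[\frac12]$.
  In the same way $\check H^N(X^a) \cong \Lambda[\frac12]^a$.
  Now apply Lemma~\ref{l:lattice}.

  It remains to prove the connectivity statements.
  Let $B$ be a ball with $1 \le \dim B \le n+1$, let $\alpha \colon \partial B \to X$, and suppose that $h_k \colon B \to X_k$ extends $\pr_k\alpha$.
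  We construct an extension $h_{k+1} \colon B \to X_{k+1}$ of $\pr_{k+1}\alpha$ whose projection to $X_k$ is as close to $h_k$ as we wish.
  For $|\tau|<k$, take the coordinates $v_\tau$ from $h_k$.
  For $|\tau|=k+1$, extend the coordinates $y_\tau$ of $\alpha$ arbitrarily; this is possible because $Y$ is $(N-1)$-connected.
  For $|\tau|=k$, choose each coordinate of $v_\tau$ by Lemma~\ref{l:lift}.

  Repeat this step, choosing the errors so small that the projections of $h_k,h_{k+1},\dots$ to each fixed $X_l$ converge uniformly.
  The limits are compatible with the bonding maps.
  They define an extension $h \colon B \to X$ of $\alpha$, and we can make $\pr_k h$ as close to $h_k$ as we wish.

  Since $X_0=Y$ is $n$-connected, the case $k=0$ shows that $X$ is $n$-connected.
  Finally, fix metrics and let $\varepsilon>0$.
  By compactness there are $k$ and $\eta>0$ such that a subset of $X$ has diameter less than $\varepsilon$ whenever its image in $X_k$ has diameter less than $3\eta$.
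  The space $X_k$ is a countable product of $N$-spheres and balls, so it is locally $n$-connected.
  If the image of $\alpha$ is small enough, we can therefore choose $h_k$ with image of diameter less than $\eta$.
  Choose $h$ with $\pr_kh$ within $\eta$ of $h_k$.
  Then $h(B)$ has diameter less than $\varepsilon$.
\end{proof}

\begin{remark}
  Lemma~\ref{l:lattice} also answers the cube problem for free products of countable groups.
  Let $F$ be the free group on $I$, and lift $\beta$ to a homomorphism from $F$ to its $d$-fold free power $F^{*d}$.
  The direct limit $G$ of $F \to F^{*d} \to F^{*d^2} \to \cdots$ satisfies $G \cong G^{*d}$, and its abelianization is $\Lambda$.
  Hence $G^{*a} \cong G^{*b}$ if and only if $a \equiv b \pmod{d-1}$.
\end{remark}

\subsection{Absolute neighborhood retracts}

We close by showing that Theorem~\ref{t:higher} does not extend to absolute neighborhood retracts.
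This is a consequence of Toru\'nczyk's theorem \cite{Tor80}: a compact metrizable absolute retract $X$ is a Hilbert cube if, for every $n$, any two maps $[0,1]^n \to X$ can be approximated by maps with disjoint images.
The general position argument for products is of a known type, compare \cite{Bow85}, and uses the covers from Kolmogorov's superposition theorem.

\begin{prop} \label{p:anr}
  Let $X$ be a nonempty compact metrizable absolute neighborhood retract with $X \cong X^d$ for some $d \ge 2$.
  Then $X$ is a point or a Hilbert cube.
  In particular $X \cong X^2$.
\end{prop}

\begin{proof}
  We have $X \cong X^m$ for arbitrarily large $m$.
  The space $X$ has finitely many components, so it is connected.
  It is homotopy dominated by a finite complex, so its homology with arbitrary local coefficients vanishes above a fixed degree.

  Suppose that $X$ is not contractible.
  Then $H_i(X;\mathcal L) \ne 0$ for some $i \ge 1$ and some local system $\mathcal L$ of vector spaces over a field.
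  If $X$ is simply connected, this follows from the theorems of Hurewicz and Whitehead.
  Otherwise use the first homology of the covering that belongs to a nontrivial cyclic subgroup of $\pi_1(X)$.
  By the K\"unneth formula, $X^m$ has nonzero homology with local coefficients in degree $im$, which is impossible for large $m$.
  Thus $X$ is contractible, and hence an absolute retract.

  Assume that $X$ has more than one point.
  Let $f,g \colon [0,1]^n \to X^m \cong X$, with $m>2n$.
  Choose sets $J_1,\dots,J_m \subseteq [0,1]$ with pairwise disjoint complements, each a finite disjoint union of short closed intervals.
  Choose maps $\lambda_i \colon [0,1] \to [0,1]$ close to the identity and constant on each interval of $J_i$.
  The sets $F_i \coloneqq \lambda_i(J_i)^n$ are finite.
  Since $X$ is locally path connected and has no isolated points, a small change of the components $g_i$ achieves $f_i(F_i) \cap g_i(F_i)=\emptyset$.
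  Now precompose $f_i$ and $g_i$ with $\lambda_i \times \dots \times \lambda_i$.

  A point of $[0,1]^n$ lies outside $J_i^n$ for at most $n$ indices $i$.
  So any two points $z$ and $z'$ lie in a common set $J_i^n$, and the new maps satisfy $f_i(z) \ne g_i(z')$.
  They therefore have disjoint images, and Toru\'nczyk's theorem applies.
\end{proof}

\end{document}
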